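# Interaction Is Worth at Most a Square: Goodness-of-Fit Testing under Arbitrary Information Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing a known distribution on $k$ symbols against an arbitrary set of alternatives, when each sample is held by a player who can release it only through a channel from a prescribed family. We prove that, for every family and every set of alternatives, a sequentially interactive protocol with shared randomness and $n$ players can be replaced by a noninteractive protocol with no shared randomness and $O(n^2\log k)$ players. This is optimal up to a constant factor, already when two-round protocols are compared with public-coin ones. The theorem also holds for quantum states, with adaptive measurements replaced by fixed ones. Behind it is a structural fact: if an interactive test succeeds, then $O(n)$ raw samples predict the output of a single nonadaptively chosen channel. The same fact gives a short proof of optimal lower bounds for adaptive quantum state certification.

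## I. Introduction

Data are often seen only through a restricted interface: a locally differentially private (LDP) mechanism, a short message, or a limited measurement device. Acharya, Canonne, and Tyagi [2] model such *local information constraints* by a family $\mathcal W$ of allowed channels. Each player passes one sample through a channel in $\mathcal W$, and a referee decides from the outputs. The channels may be fixed in advance (*private-coin* protocols), chosen using a shared seed (*public-coin* protocols), or chosen in view of earlier messages (*interactive* protocols).

For goodness-of-fit testing these resources matter. Acharya, Canonne, Freitag, Sun, and Tyagi [1] showed that a shared seed lowers the cost of LDP identity testing on $k$ symbols from $k^{3/2}$ to $k$. Under another constraint, interaction lowers the cost from $k$ to $k^{3/4}$ [3]. For learning, interaction can help exponentially [20]. Each of these results concerns a particular task and a particular constraint, which leaves the general question open.

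> *Over all information constraints and all alternatives, how much can interaction and shared randomness save in testing fit to a known distribution?*

We show that the saving is at most quadratic, up to a factor $\log k$, and that this much can be saved.

### A. Results and techniques

Let $n_{\rm int}\le n_{\rm pub}\le n_{\rm pri}$ be the sample complexities of testing a distribution $q$ against a set $\mathcal P$ in the three models. Our main result (Theorem 2) is that, for all $\mathcal W$, $q$, and $\mathcal P$,
$$
n_{\rm pri}=O\big(n_{\rm int}^2\log k\big). \tag{1}
$$
The constant is absolute. Nothing is assumed about the length of the messages, the likelihood ratios, or the structure of $\mathcal W$ and $\mathcal P$. On the domain $\{0,1\}^d$, for example, the three models solve the same goodness-of-fit problems with $\mathrm{poly}(d)$ players. Read backwards, (1) turns any lower bound for fixed channels into a lower bound for interactive protocols.

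**Table I.** Players needed without interaction or shared randomness, in terms of $n=n_{\rm int}$.

| Constraint | Always sufficient | Sometimes necessary |
|---|---|---|
| Arbitrary | $O(n^2\log k)$ (Theorem 2) | $\Omega(n^2\log k)$, even with public coins (Theorem 6) |
| Arbitrary, $n\ge\sqrt k$ | $O(n\sqrt k)$ (Theorem 4) | $\Omega(n\sqrt k)$ [1], [2] |
| LDP, privacy parameter $1$ | $O(n^{3/2}\sqrt{\log k})$ (Theorem 5) | $\Omega(n^{3/2})$ [1], [2] |

The last two rows show that the separation in [1] is extremal in two ways. No constraint gives a ratio of larger order than $\sqrt k$ once $n\geq\sqrt k$, and no goodness-of-fit problem under LDP gives an exponent above $3/2$.

Inequality (1) also holds when $q$ and $\mathcal P$ consist of $k$-dimensional quantum states and $\mathcal W$ is any family of measurements. Thus adaptivity across copies gives at most a quadratic advantage for state certification, up to a factor of the number of qubits.

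All our upper bounds come from a *prediction theorem* (Theorem 1). Simulate the interactive protocol on samples from $q$, stop at a random time, and take the channel that is about to be used. The theorem says that, under every alternative, $O(n)$ raw samples allow a bet on the output of this channel that gains $\Omega(1/n)$. The referee has no raw samples, but can search over them at a cost of $O(n\log k)$ nats. This gives (1).

To prove the prediction theorem, we give an observer $t$ messages and $m$ raw samples. The raw samples always come from the alternative, and the observer must decide whether the messages do too. One more message can help for two reasons: either one more raw sample would have helped, or the raw samples predict the message. The first contribution telescopes in $m$, so the second must be large.

The prediction theorem is also a lower bound method. It yields the optimal bound $\Omega(k^2/(\varepsilon^2\sqrt{\min\{L,k\}}))$ for state certification with adaptive $L$-outcome measurements (Theorem 7).

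Two hypotheses of (1) are necessary. The null must be simple or have few members (Corollary 3), and each player must speak only once (Proposition 8). Our results concern sample complexity; the referee in Theorem 2 need not be computationally efficient.

### B. Related prior work

For two simple hypotheses, shared randomness does not help [29], and Kazemi, Pensia, and Jog [21] showed that sequential interaction saves at most a constant factor under any convex family of channels. Joseph, Mao, Neel, and Roth [19] treat simple and convex hypotheses under LDP. For identity testing in total variation, [5], [6], [3] show that interaction does not improve on public coins in the worst case under LDP, and [3] shows the same under communication constraints. The leaky-query channels of [3] give $n_{\rm pub}\asymp n_{\rm int}^{4/3}$. Exponential separations are known for learning [20], [11].

Running an algorithm on answers from the null is standard in statistical query lower bounds [14]. Reductions to statistical queries, however, can lose a factor polynomial in the size of the message alphabet. We know of no earlier bound on $n_{\rm pri}$ or $n_{\rm pub}$ that is polynomial in $n_{\rm int}$ and $\log k$ for general constraints. In spirit, (1) resembles the quadratic bound on adaptivity in dense graph property testing [16].

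For quantum state certification with adaptive single-copy measurements, Bubeck, Chen, and Li [7] proved a lower bound of order $k^{4/3}/\varepsilon^2$. Chen, Huang, Li, and Liu [9] obtained the optimal $k^{3/2}/\varepsilon^2$. Liu and Acharya [23] settled nonadaptive measurements with few outcomes. Adaptivity can help exponentially for quantum estimation [8], [15]. The separation of [18] concerns adaptivity within one copy, which in our model changes the family $\mathcal W$.

Our potential function is Alberti's variational form of the fidelity [4]. Averaging over the number of auxiliary samples is reminiscent of correlation rounding [27], and we fix the channels by sampling, as in Newman's theorem [26].

### C. Organization

Section II defines the model. Section III proves the prediction theorem and derives the private-coin protocols. Section IV contains the lower bounds. Three proofs are deferred to the appendices.

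## II. The setup: information constraints and testing protocols

### A. Notation

Logarithms are natural and $k\ge2$. We write $\preceq$ for the semidefinite order, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius, and trace norms.

We treat the classical and quantum cases together. A *state* is a positive semidefinite matrix of trace one, and a distribution on $[k]$ is a diagonal $k\times k$ state. The relative entropy is $D(p\|r)=\operatorname{tr}p(\log p-\log r)$. A reader interested only in distributions may take all matrices in Section III to be diagonal, that is, to be functions.

### B. Channels and protocols

A *channel* is a family $W=(W_y)_y$ of nonzero positive semidefinite $k\times k$ matrices with sum $I$. On input $p$ it outputs $y$ with probability $pW(y)=\operatorname{tr}(pW_y)$. A classical channel has $W_y=\operatorname{diag}(W(y\mid x))_{x\in[k]}$. It is $\rho$-LDP if $W(y\mid x)\le e^\rho W(y\mid x')$ for all $x,x',y$. Output alphabets and random seeds are finite, and no bound in Section III depends on their sizes.

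**Definition.** An *interactive protocol* with $n$ players using $\mathcal W$ first draws a public seed $U$. Given the transcript $\tau=(U,Y_1,\dots,Y_t)$, of length $|\tau|=t$, player $t+1$ applies a channel $W^\tau\in\mathcal W$ to a fresh sample and announces the output. The referee accepts or rejects as a function of the final transcript. The protocol is *public-coin* if the channel of each player depends only on $U$, and *private-coin* if the channels are fixed.

Any further randomness used to choose channels in an interactive protocol can be included in $U$. We write $\mathbb P_p(\tau)$ for the probability of $\tau$ when the samples come from $p$.

### C. Distributed testing

A protocol *tests $q$ against $\mathcal P$ with error $\delta$* if it accepts $q$, and rejects each $p\in\mathcal P$, with probability at least $1-\delta$. The complexities $n_{\rm int},n_{\rm pub},n_{\rm pri}$ are the least numbers of players for $\delta=1/3$.

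We will use two standard facts.

**Fact 1** (Operator Jensen inequality [10]). *If $W$ is a channel, possibly with scalar entries, and the $A_y$ are Hermitian, then $(\sum_y W_y\otimes A_y)^2\preceq\sum_y W_y\otimes A_y^2$. If all $A_y\succ0$, the same holds with exponent $-1$ in place of $2$.*

**Fact 2.** *Let $X_1,\dots,X_N$ be independent random Hermitian matrices with $\mathbb E e^{X_i}\preceq I+A_i$, and let $\omega\succ0$ be a state. With probability at least $1-\delta$, every state $\nu$ satisfies*
$$
\sum_i\operatorname{tr}\nu(X_i-A_i)\le D(\nu\|\omega)+\log(1/\delta).
$$

*Proof.* Lieb's concavity theorem gives $\mathbb E\operatorname{tr}e^{H+X}\le\operatorname{tr}e^{H+\log\mathbb Ee^X}$ for fixed Hermitian $H$ [28, Corollary 3.3]. Also $\log \mathbb Ee^{X_i}\preceq A_i$. With $S=\sum_i(X_i-A_i)$, iteration gives $\mathbb E\operatorname{tr}e^{\log\omega+S}\le1$. Now apply Markov's inequality and the Gibbs variational principle $\operatorname{tr}\nu S-D(\nu\|\omega)\le\log\operatorname{tr}e^{\log\omega+S}$. ∎

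## III. Testing without interaction or shared randomness

Throughout this section, fix an interactive protocol with $n$ players that tests $q$ against $\mathcal P$ with error $1/3$. Set
$$
M=200n,\qquad \gamma=\frac1{2000n},\qquad \pi(\tau)=\frac{\mathbb P_q(\tau)}n\quad(0\le|\tau|<n).
$$
Thus $\pi$ is the law of a null transcript stopped at a uniformly random time. It can be sampled without any data.

### A. From interaction to prediction

A *predictor* is a family $\xi=(\xi_{\tau y})$ of Hermitian matrices on $(\mathbb C^k)^{\otimes M}$ such that
$$
\|\xi_{\tau y}\|\le\tfrac1{20},\qquad \sum_y qW^\tau(y)\,\xi_{\tau y}=0\quad\text{for every }\tau. \tag{2}
$$
Classically, $\xi$ is a bet on the message $y$, placed after seeing $M$ raw samples, that is fair when the message comes from $q$. Its *gain* at $p$ is
$$
V(p,\xi)=\sum_{\tau,y}\pi(\tau)\,pW^\tau(y)\operatorname{tr}\big[p^{\otimes M}(\xi_{\tau y}-5\xi_{\tau y}^2)\big].
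$$

**Theorem 1** (Prediction). *There is a predictor $\xi$ with $V(p,\xi)\ge\gamma$ for every $p\in\mathcal P$.*

We first describe the potential used in the proof. For $P\succ0$ and $Q\succeq0$, let
$$
J(P,Q;G)=\operatorname{tr}P(G+G^{-1})+\operatorname{tr}QG,\qquad \Phi(P,Q)=\inf_{G\succ0}J(P,Q;G).
$$
For scalars, $\Phi(P,Q)=2\sqrt{P(P+Q)}$.

**Lemma 1.** *(a) The infimum is attained at some $G_*$ with $0\prec G_*\preceq I$. Whenever $0\prec G\preceq I$,*
$$
J(P,Q;G)\ge\Phi(P,Q)+\operatorname{tr}Q(G-G_*)^2 .
$$
*(b) Let a channel $W$ act on the first factor of a tensor product. Put $P_y=\operatorname{tr}_1[(W_y\otimes I)P]$, and define $Q_y$ likewise. Then $\Phi(P,Q)\le\sum_y\Phi(P_y,Q_y)$.*

*Proof.* (a) Let $S=P+Q$ and $G_*=S^{-1/2}(S^{1/2}PS^{1/2})^{1/2}S^{-1/2}$. Then $G_*SG_*=P$. Since $P\preceq S$ and the square root is operator monotone, $G_*\preceq I$. Expanding the last term verifies the identity
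$$
J(P,Q;G)=2\operatorname{tr}SG_*+\operatorname{tr}S(G-G_*)G^{-1}(G-G_*).
$$
So $G_*$ is a minimizer. The inequality follows from $G^{-1}\succeq I$ and $S\succeq Q$.

(b) Let $G_y$ be the minimizer for $(P_y,Q_y)$. Take $G=\sum_yW_y\otimes G_y$ and apply Fact 1 to $G^{-1}$. ∎

*Proof of Theorem 1.* The predictors form a compact convex set, on which $V(p,\cdot)$ is continuous and concave. By the minimax theorem [13], it suffices to find, for each finitely supported prior $\mu$ on $\mathcal P$, a predictor with $\mathbb E_{p\sim\mu}V(p,\xi)\ge\gamma$.

We may assume that the states in the support of $\mu$ are positive definite. Otherwise, replace each $p$ by $(1-\eta)p+\eta I/k$ and let $\eta\to0$, using compactness. Correctness of the protocol is used only in (4) below, which is strict and so survives a small perturbation.

*Step 1: the potential.* For $m\ge0$, define
$$
P_\tau^m=\mathbb E_\mu[\mathbb P_p(\tau)\,p^{\otimes m}],\qquad Q_\tau^m=\mathbb P_q(\tau)\,\mathbb E_\mu[p^{\otimes m}],\qquad \Phi_{t,m}=\sum_{|\tau|=t}\Phi(P^m_\tau,Q^m_\tau).
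$$
The inequality $G+G^{-1}\succeq2I$ and the choice $G=I/\sqrt2$ give the two bounds below. That choice is optimal at $t=0$, where $P_\tau^m=Q_\tau^m$. Hence
$$
2\le\Phi_{t,m}\le2\sqrt2,\qquad \Phi_{0,m}=2\sqrt2. \tag{3}
$$
At $t=n$, take $G=\sqrt{2/3}\,I$ on rejecting transcripts and $G=\sqrt{1/3}\,I$ on accepting ones. The resulting sum increases with each of the two error probabilities, so
$$
\Phi_{n,m}\le2\big(\sqrt{2/3}+\sqrt{1/3}\big)<2\sqrt2-\tfrac1{25}. \tag{4}
$$

*Step 2: one message.* Fix $m<M$ and a transcript $\tau$ of length $t<n$. Write $W=W^\tau$ and
$$
P_y=P^m_{\tau y},\qquad Q_y=Q^m_{\tau y}=qW(y)\,Q_\tau^m,\qquad R_y=\mathbb P_q(\tau)\,\mathbb E_\mu[pW(y)\,p^{\otimes m}].
$$
The matrices $R_y$ describe a hybrid in which $\tau$ comes from the null and the new message comes from the alternative. We have
$$
\sum_yP_y=P^m_\tau,\qquad \sum_yQ_y=\sum_yR_y=Q^m_\tau. \tag{5}
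$$
Let $G$, $G_y$, and $H_y$ be the minimizers for $(P_\tau^m,Q_\tau^m)$, $(P_y,Q_y)$, and $(P_y,R_y)$, respectively. Set
$$
A=\Phi(P^m_\tau,Q^m_\tau),\quad B=\sum_y\Phi(P_y,Q_y),\quad C=\sum_y\Phi(P_y,R_y),\quad \Delta=\sum_y\operatorname{tr}(R_y-Q_y)G_y.
$$
Applying $W$ to one of the $m+1$ samples in $(P^{m+1}_\tau,Q^{m+1}_\tau)$ produces $(P_y,R_y)$. By Lemma 1(b),
$$
C\ge\Phi(P_\tau^{m+1},Q_\tau^{m+1}). \tag{6}
$$

By (5), both $\sum_yJ(P_y,Q_y;G)$ and $\sum_yJ(P_y,R_y;G)$ equal $A$. Also $\sum_yJ(P_y,R_y;G_y)=B+\Delta$. Three applications of Lemma 1(a) give
$$
\begin{aligned}
\sum_y\operatorname{tr}Q_y(G-G_y)^2&\le A-B,\\
\sum_y\operatorname{tr}R_y(G-H_y)^2&\le A-C,\\
\sum_y\operatorname{tr}R_y(G_y-H_y)^2&\le B+\Delta-C.
\end{aligned}
$$
Put $T_y=G_y-G$. Using $(X+Y)^2\preceq2X^2+2Y^2$ to combine the last two inequalities, and adding the first, we get
$$
\sum_y\operatorname{tr}(R_y+Q_y)T_y^2\le2\Delta+4(A-C)-(A-B). \tag{7}
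$$

Let $\bar T=\sum_yqW(y)T_y$ and define
$$
\xi^m_{\tau y}=\tfrac1{20}(T_y-\bar T)=\tfrac1{20}\Big(G_y-\sum_{y'}qW(y')G_{y'}\Big).
$$
These matrices satisfy (2), because $0\preceq G_y\preceq I$. By (5), $\sum_y\operatorname{tr}R_y\xi^m_{\tau y}=\Delta/20$. Fact 1 gives $\operatorname{tr}Q^m_\tau\bar T^2\le\sum_y\operatorname{tr}Q_yT_y^2$, so
$$
\sum_y\operatorname{tr}R_y(\xi^m_{\tau y})^2\le\frac1{200}\Big(\sum_y\operatorname{tr}R_yT_y^2+\operatorname{tr}Q_\tau^m\bar T^2\Big)\le\frac1{200}\sum_y\operatorname{tr}(R_y+Q_y)T_y^2 .
$$
On substituting (7), the term $\Delta$ cancels:
$$
\sum_y\operatorname{tr}R_y\big(\xi^m_{\tau y}-5(\xi^m_{\tau y})^2\big)\ge\frac{(A-B)-4(A-C)}{40}. \tag{8}
$$

*Step 3: telescoping in both directions.* Regard $\xi^m$ as a predictor by tensoring it with the identity on $M-m$ factors. Sum (8) over $\tau$, divide by $n$, and use (6):
$$
\mathbb E_\mu V(p,\xi^m)\ge\frac1{40n}\sum_{t=0}^{n-1}\Big[(\Phi_{t,m}-\Phi_{t+1,m})-4(\Phi_{t,m}-\Phi_{t,m+1})\Big].
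$$
Now average over $m=0,\dots,M-1$. The first differences telescope in $t$, and the second telescope in $m$. By (3) and (4), the average is at least
$$
\frac1{40n}\Big(\frac1{25}-\frac{4n}M\Big)=\gamma .
$$
So one of the predictors $\xi^m$ has the required gain. ∎

### B. Private-coin protocols

Let $r\succ0$ be a state and $\kappa$ a number such that $D(p\|r)\le\kappa$ for all $p\in\mathcal P$. One can always take $r=I/k$ and $\kappa=\log k$. With $\xi$ from Theorem 1, define
$$
s_p(\tau,y)=\operatorname{tr}p^{\otimes M}(\xi_{\tau y}-\xi_{\tau y}^2),\qquad \phi_\tau=\sum_yW^\tau_y\otimes(\xi_{\tau y}-3\xi_{\tau y}^2).
$$
The next lemma picks one list of channels that serves all alternatives.

**Lemma 2.** *For every $N$ there are transcripts $\tau_1,\dots,\tau_N$ such that, for all $p\in\mathcal P$,*
$$
\sum_{i=1}^N\operatorname{tr}p^{\otimes(M+1)}\phi_{\tau_i}\ge N\gamma-(M+1)\kappa-\log2 .
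$$

*Proof.* By Fact 1 and (2), $\phi_\tau^2\preceq2\sum_yW_y^\tau\otimes\xi_{\tau y}^2\preceq I$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
$$
\mathbb E_{\tau\sim\pi}\,e^{-\phi_\tau}\preceq I+A,\qquad A=-\mathbb E_{\tau\sim\pi}\sum_yW_y^\tau\otimes(\xi_{\tau y}-5\xi^2_{\tau y}).
$$
For $p\in\mathcal P$ we have $\operatorname{tr}p^{\otimes(M+1)}A=-V(p,\xi)\le-\gamma$. Draw the $\tau_i$ independently from $\pi$, and apply Fact 2 with $X_i=-\phi_{\tau_i}$, $\omega=r^{\otimes(M+1)}$, and $\delta=1/2$. ∎

> **Algorithm 1: Private-coin goodness-of-fit testing**
>
> 1. Set $N=\big\lceil\gamma^{-1}\big((2M+1)\kappa+\log(3/\delta^2)\big)\big\rceil$. Fix $\tau_1,\dots,\tau_N$ as in Lemma 2, ahead of time.
> 2. Player $i$ applies $W^{\tau_i}$ to their sample and sends the output $Y_i$.
> 3. The referee rejects if and only if $\sup_{p\in\mathcal P}\sum_is_p(\tau_i,Y_i)>M\kappa+\log(1/\delta)$.

**Theorem 2** (Main theorem). *Let $\mathcal W$ be any family of classical channels or quantum measurements. Suppose that an interactive protocol with $n$ players using $\mathcal W$ tests $q$ against $\mathcal P$ with error $1/3$. Then, for every $\delta\in(0,1/3]$, a private-coin protocol using $\mathcal W$ does so with error $\delta$ and*
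$$
O\big(\kappa n^2+n\log(1/\delta)\big)
$$
*players. In particular, $n_{\rm pri}=O(n_{\rm int}^2\log k)$.*

*Proof.* We analyze Algorithm 1. Suppose first that the samples come from $q$. Write $\xi_i=\xi_{\tau_iY_i}$ and $X_i=\xi_i-\xi_i^2$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, condition (2) gives $\mathbb Ee^{X_i}\preceq I$. Apply Fact 2 with $A_i=0$, $\omega=r^{\otimes M}$, and $\nu=p^{\otimes M}$. It shows that the referee accepts with probability at least $1-\delta$.

Now suppose that the samples come from $p\in\mathcal P$, and write $s_i=s_p(\tau_i,Y_i)$. By Cauchy–Schwarz and (2),
$$
s_i^2\le\operatorname{tr}p^{\otimes M}(\xi_i-\xi_i^2)^2\le2\operatorname{tr}p^{\otimes M}\xi_i^2\le 1.
$$
Therefore
$$
\mathbb Ee^{-s_i}\le1-\mathbb Es_i+\mathbb Es_i^2\le1-\operatorname{tr}p^{\otimes(M+1)}\phi_{\tau_i}.
$$
By the scalar case of Fact 2 and by Lemma 2, with probability at least $1-\delta$,
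$$
\sum_is_i\ge N\gamma-(M+1)\kappa-\log(2/\delta)>M\kappa+\log(1/\delta),
$$
and the referee rejects. ∎

**Corollary 3.** *If the null hypothesis consists of $K$ states, then $n_{\rm pri}=O\big(K(n_{\rm int}^2\log k+n_{\rm int}\log K)\big)$.*

*Proof.* Run Algorithm 1 for each null state on a separate group of players, with $\delta=1/(3K)$. Accept if some run accepts. ∎

A polynomial dependence on $K$ is unavoidable. The testing problem in [8], viewed as a problem about two-copy states, has $n_{\rm int}$ and $\log k$ both $O(\log K)$, while $n_{\rm pub}=K^{\Omega(1)}$.

### C. Small domains and local privacy

In two situations, replacing the search in Algorithm 1 by a quadratic statistic gives a better bound. Both proofs are in Appendix A.

**Theorem 4.** *Let $D$ be the real dimension of the span of $\{p-q:p\in\mathcal P\}$. For every $\mathcal W$,*
$$
n_{\rm pri}=O\big(n_{\rm int}\sqrt D+D\big).
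$$

For distributions $D<k$, and the ratio $\sqrt k$ is attained under LDP [1], [2]. For quantum states $D<k^2$, and the ratio $k$ is attained by two-outcome measurements [23].

**Theorem 5.** *Let $\mathcal W$ be the family of all $\rho$-LDP channels on $[k]$, with $\rho\in(0,1]$. For every distribution $q$ and set of distributions $\mathcal P$,*
$$
n_{\rm pri}=O\big(\rho\, n_{\rm int}^{3/2}\sqrt{\log k}\big).
$$

## IV. Lower bounds

### A. Public-coin protocols

We show that interaction alone can account for the whole gap in (1). As in [3], the constraint combines rare leaks with queries. Here a leak supplies a key, without which the queries are useless.

**Theorem 6.** *For all integers $n\ge2$ and $k\ge n^{34}$, there are a distribution $q$, a set of distributions $\mathcal P$, and a family $\mathcal W$ of classical channels on $[k]$ for which a two-round protocol with $6n$ players suffices, while $n_{\rm pub}=\Omega(n^2\log k)$.*

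*Proof.* Let $d$ be the largest multiple of $4$ with $n^24^d\le k$. Then $2^d\ge n^{12}$ and $d=\Theta(\log k)$. A sample is a tuple
$$
(i,a,j,b)\in[n]\times\mathbb F_2^d\times[n]\times\mathbb F_2^d,
$$
and the remaining symbols of $[k]$ have probability zero. Under $q$ the tuple is uniform.

An alternative is indexed by subspaces $V_1,\dots,V_n\subset\mathbb F_2^d$ of dimension $d/2$. Under it, $i$ and $j$ are independent and uniform. Given these, $a$ and $b$ are independent and uniform in $V_i$ and $V_j^\perp$, respectively.

There are two kinds of channel.

- $\mathsf{Leak}$ outputs $(i,a)$ with probability $1/n$, and $\bot$ otherwise.
- $\mathsf{Query}_z$, for $z\in\mathbb F_2^d$, outputs $(j,\langle z,b\rangle)$.

*The interactive protocol.* First, $3n$ players use $\mathsf{Leak}$. If nothing leaks, accept. Otherwise take the first leaked pair $(i,a)$, and let $3n$ more players use $\mathsf{Query}_a$. Reject if none of them outputs $(i,1)$.

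Under an alternative, the protocol rejects whenever there is a leak, which has probability at least $1-e^{-3}$. Under $q$, it rejects with probability at most $2^{-d}+(1-\frac1{2n})^{3n}<1/3$.

*The public-coin bound.* Draw the $V_i$ independently and uniformly. Fix the seed, and hence the channels of $N\le n^2d/200$ players. It suffices to show that the law of the messages, averaged over the subspaces, is at total variation distance less than $1/3$ from their law under $q$.

If $z=0$, or if $z$ lies in no $V_j$, then $\mathsf{Query}_z$ has the same output law as under $q$. A fixed $z\neq0$ lies in $V_j$ with probability at most $2^{-d/2}$. So all query outputs can be replaced by independent null outputs, at a cost of $Nn2^{-d/2}$ in total variation.

The set of players who leak, together with their labels $i$, has the same law under both hypotheses and is independent of the subspaces. The number of leaks with a given label is binomial with mean at most $d/200$. It reaches $d/4$ with probability at most $(e/50)^{d/4}\le2^{-d}$.

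Condition on a pattern of leaks with fewer than $d/4$ per label. Under either hypothesis, the vectors with a given label are linearly independent except with probability at most $2^{-d/4}$. Given that they are, they form a uniformly random linearly independent tuple, by invariance under $GL_d(\mathbb F_2)$. Different labels are independent.

The total variation distance is therefore at most
$$
Nn2^{-d/2}+n2^{-d}+n2^{-d/4}\le\frac{d\,2^{-d/4}}{200}+n^{-11}+n^{-2}<\frac13. \qquad\blacksquare
$$

### B. Interactive protocols

Theorem 1 reduces an interactive lower bound to an estimate for a single channel. We apply it to quantum state certification. Let
$$
\|\mathcal W\|_*=\sup_{W\in\mathcal W}\sum_y\frac{\operatorname{tr}W_y^2}{\operatorname{tr}W_y},
$$
the largest trace of the measurement information channel of [23]. Each summand is at most $\min\{1,\operatorname{tr}W_y\}$. Thus $\|\mathcal W\|_*\le\min\{L,k\}$ for measurements with at most $L$ outcomes.

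**Theorem 7.** *Let $k$ be even and $\varepsilon\in(0,1/2]$. For every family $\mathcal W$ of measurements, testing $q=I/k$ against all states $p$ with $\|p-q\|_1\ge\varepsilon$ requires*
$$
n_{\rm int}=\Omega\bigg(\frac{k^2}{\varepsilon^2\sqrt{\|\mathcal W\|_*}}\bigg).
$$

For unrestricted measurements this recovers the bound $\Omega(k^{3/2}/\varepsilon^2)$ of [9]. For $L$ outcomes it matches the nonadaptive upper bound of [23].

*Proof.* Let $p=(I+\varepsilon UZU^*)/k$, where $U$ is a Haar unitary and $Z$ is diagonal and traceless with entries $\pm1$, as in [7]. Then $\|p-q\|_1=\varepsilon$, $\mathbb Ep=q$, and $p\succeq I/(2k)$.

Haar measure satisfies a Poincaré inequality with constant $O(1/k)$ for the Frobenius metric [25], and the map $U\mapsto p$ is $(2\varepsilon/k)$-Lipschitz. So every real polynomial $F$ satisfies
$$
\operatorname{Var}F(p)\le\sigma^2\,\mathbb E\sup_h|\partial_hF(p)|^2,\qquad\sigma^2=O(\varepsilon^2/k^3), \tag{9}
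$$
where $h$ ranges over traceless Hermitian matrices with $\|h\|_F\le1$.

Take a protocol with $n$ players and its predictor from Theorem 1. Fix $\tau$ and omit it from the notation. Put
$$
F_y(p)=\operatorname{tr}p^{\otimes M}\xi_y,\qquad v_y=\mathbb E\operatorname{tr}p^{\otimes M}\xi_y^2 .
$$
We have $\partial_hF_y=\operatorname{tr}\xi_yp^{\otimes M}\Lambda$, where $\Lambda$ is the sum over the $M$ tensor factors of $p^{-1}h$ acting on that factor. Since $\operatorname{tr}h=0$, the cross terms in $\operatorname{tr}\Lambda^*p^{\otimes M}\Lambda$ vanish, and it equals $M\operatorname{tr}hp^{-1}h\le2kM$. Cauchy–Schwarz and (9) give
$$
\operatorname{Var}F_y\le2kM\sigma^2v_y,\qquad\operatorname{Var}\,pW(y)\le\sigma^2\operatorname{tr}W_y^2 .
$$

By (2) and $\mathbb Ep=q$, we have $\mathbb E\sum_ypW(y)F_y=\sum_y\operatorname{Cov}(pW(y),F_y)$. Also $pW(y)\ge\operatorname{tr}W_y/(2k)$. The average gain at $\tau$ is therefore at most
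$$
\sum_y\Big(\sigma^2\sqrt{2kMv_y\operatorname{tr}W_y^2}-\frac{5}{2k}\,v_y\operatorname{tr}W_y\Big)\le\frac{k^2M\sigma^4}5\,\|\mathcal W\|_*,
$$
where we maximized over each $v_y$. By Theorem 1 the right side is at least $\gamma$. Substituting the values of $M$, $\gamma$, and $\sigma$ proves the claim. ∎

### C. Players who speak more than once

In a *fully interactive* protocol, players may speak repeatedly. We say that such a protocol uses $\mathcal W$ if, for each player and each value of the other players' samples and coins, the transcript is a function of the output of one channel in $\mathcal W$ applied to that player's sample. For LDP this is the usual requirement [19]. The quadratic bound fails in this model, as we show in Appendix B.

**Proposition 8.** *Let $n\ge2$ be a power of two, and let $d$ be a multiple of $4$ with $2^d\ge n^{20}$. There is a classical problem with a simple null and $\log k=\Theta(d)$ that a fully interactive protocol solves with $O(n)$ players, while $n_{\rm pub}=\Omega(n^3\log k)$.*

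## Appendix A: Proofs of Theorems 4 and 5

We keep the notation of Section III, with $n=n_{\rm int}$. For a state $p$ and a pair $\omega=(\tau,y)$ with $\pi(\tau)>0$, write $p(\omega)=\pi(\tau)\,pW^\tau(y)$. Unlabelled sums run over $\omega$, and $0/0=0$.

**Lemma 3.** *Let $u(\omega)=q(\omega)+w(\omega)$, where $w\ge0$ and $\sum w\le\gamma$. Then $\sum(p-q)^2/u\ge\gamma$ for all $p\in\mathcal P$.*

*Proof.* The function $f(\omega)=\operatorname{tr}p^{\otimes M}\xi_\omega$ satisfies $|f|\le1/20$, $\sum qf=0$, and $\sum p(f-5f^2)\ge\gamma$. Let $a^2=\sum(p-q)^2/u$, which we may assume finite, and $b^2=\sum uf^2$. By Cauchy–Schwarz,
$$
\sum pf\le ab,\qquad \sum pf^2\ge b^2-\frac\gamma{400}-\frac{ab}{20}.
$$
Hence $\gamma\le\frac54ab-5b^2+\frac\gamma{80}\le\frac5{64}a^2+\frac\gamma{80}$, which implies $a^2\ge\gamma$. ∎

**Lemma 4.** *Suppose the referee can form a real random vector $Z$ with $\mathbb EZ=0$ under $q$, and $\|\mathbb EZ\|^2\ge\beta>0$ under each alternative. Suppose also that in all cases $\|\operatorname{Cov}Z\|_F\le\max\{\beta,\|\mathbb EZ\|^2\}/40$. Then two independent copies of $Z$ give a test with error at most $1/3$.*

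*Proof.* With $C=\operatorname{Cov}Z$, the statistic $\langle Z,Z'\rangle$ has mean $\|\mathbb EZ\|^2$ and variance at most $\|C\|_F^2+2\|C\|_F\|\mathbb EZ\|^2$. Threshold it at $\beta/2$ and apply Chebyshev's inequality. ∎

*Proof of Theorem 4.* We first change density, in the manner of Lewis [22]. Choose a basis for the span of the functions $\omega\mapsto p(\omega)-q(\omega)$. It has $D'\le D$ elements; let $v(\omega)\in\mathbb R^{D'}$ list their values at $\omega$. Among $w\ge0$ of mass $\gamma$ supported on $\{v\ne0\}$, choose one that minimizes
$$
\log\det\sum vv^T/u,\qquad u=q+w.
$$
The objective tends to infinity if $u(\omega)\to0$ at a point where $v(\omega)\ne0$. So a minimizer exists and has $u>0$ at all such points.

Change basis so that $\sum vv^T/u=I$, and put $\psi=v/u$. The partial derivative of the objective in $w(\omega)$ is $-\|\psi(\omega)\|^2$. By optimality, $\|\psi\|$ equals its maximum throughout the support of $w$. Since $\sum u\|\psi\|^2=D'$,
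$$
\max_\omega\|\psi(\omega)\|^2\le D/\gamma. \tag{10}
$$
For $p\in\mathcal P\cup\{q\}$, write $p-q=u\langle\theta,\psi\rangle$. Under the null $\theta=0$, and under an alternative Lemma 3 gives $\|\theta\|^2\ge\gamma$.

Next we reduce the number of channels. By [12], if positive semidefinite matrices of size $s$ sum to $I$, then a nonnegative combination of $O(s)$ of them lies between $I$ and $2I$. Apply this to the block matrices $\pi(\tau)\oplus\sum_yu\psi\psi^T$. We obtain weights $c_\tau\ge0$, of which $O(D)$ are nonzero, such that
$$
\sum_\tau c_\tau\pi(\tau)\le2,\qquad I\preceq B:=\sum c_\tau u\,\psi\psi^T\preceq2I .
$$
Let $N=160\sqrt D/\gamma$, and assign $\lceil Nc_\tau\pi(\tau)\rceil$ players to the channel $W^\tau$. This uses $2N+O(D)$ players.

Let $Z_\tau$ be the average of $\psi(\tau,Y)$ over these players, minus its null expectation, and set $Z=\sum_\tau c_\tau\pi(\tau)Z_\tau$. Then $\mathbb EZ=B\theta$, so $\|\mathbb EZ\|\ge\|\theta\|$. Moreover,
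$$
N\operatorname{Cov}Z\preceq\sum c_\tau p\,\psi\psi^T\preceq B+\Gamma,\qquad \Gamma=\sum c_\tau u\,\langle\theta,\psi\rangle\,\psi\psi^T .
$$
For every symmetric matrix $X$, Cauchy–Schwarz and (10) give
$$
(\operatorname{tr}X\Gamma)^2\le\theta^TB\theta\cdot\frac D\gamma\sum c_\tau u\,\|X\psi\|^2\le\frac{4D}\gamma\|\theta\|^2\|X\|_F^2 .
$$
Therefore
$$
\|\operatorname{Cov}Z\|_F\le\frac{2\sqrt D}N\Big(1+\frac{\|\theta\|}{\sqrt\gamma}\Big)\le\frac{\max\{\gamma,\|\theta\|^2\}}{40},
$$
and Lemma 4 applies with $\beta=\gamma$. ∎

*Proof of Theorem 5.* For $x\in[k]$, define a vector $v_x$ by
$$
v_x(\omega)=\frac{\pi(\tau)W^\tau(y\mid x)-q(\omega)}{\sqrt{q(\omega)}},
$$
and let $v_p=\sum_xp(x)v_x$. Privacy gives $\|v_x\|\le e^\rho-1\le2\rho$. We have $v_q=0$, and Lemma 3 with $w=0$ gives $\|v_p\|^2\ge\gamma$ on $\mathcal P$. In particular $\gamma\le4\rho^2$.

The set $T=\{v_p/\|v_p\|:p\in\mathcal P\}$ lies in the convex hull of the vectors $\pm v_x/\sqrt\gamma$. So its Gaussian width satisfies $\mathrm w(T)\le2\rho\sqrt{2\log(2k)/\gamma}$. Gordon's theorem [17] states that a standard Gaussian matrix $G$ with $m$ rows has
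$$
\inf_{v\in T}\|Gv\|\ge\sqrt{m-1}-\mathrm w(T)-t
$$
with probability at least $1-e^{-t^2/2}$. Take $m=\lceil C\rho^2\log(2k)/\gamma\rceil$ with $C$ a large constant, and let $A=G/\sqrt m$. Together with a $\chi^2$ tail bound for each $x$, this gives a matrix $A$ with
$$
\|Av_p\|\ge\sqrt\gamma/2\quad(p\in\mathcal P),\qquad\|Av_x\|\le4\rho\quad(x\in[k]).
$$

By Kashin's theorem (see [24]), there are an absolute constant $K$ and an $m\times2m$ matrix $O$ with $\|O\|\le1$ such that every $z\in\mathbb R^m$ equals $Oa$ for some $a$ with $\|a\|_\infty\le K\|z\|/\sqrt m$. We can therefore choose
$$
b(x)\in[-\rho/3,\rho/3]^{2m}\qquad\text{with}\qquad Ob(x)=\frac{\sqrt m}{12K}Av_x.
$$

A player holding $x$ sends a privately chosen uniform index $j\in[2m]$ and a random sign $S$ with mean $b_j(x)$. This is a single fixed channel, and it is $\rho$-LDP because $(1+\rho/3)/(1-\rho/3)\le e^\rho$.

Let $Z$ be the average of $2mSe_j$ over $N$ players, minus its null expectation. Under every alternative, $\|\mathbb EZ\|^2\ge\beta:=m\gamma/(24K)^2$. In all cases $\operatorname{Cov}Z\preceq(2m/N)I$, so $\|\operatorname{Cov}Z\|_F\le(2m)^{3/2}/N$. Lemma 4 applies with $N=O(\sqrt m/\gamma)=O(\rho n^{3/2}\sqrt{\log k})$. ∎

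## Appendix B: Proof of Proposition 8

Identify $\mathbb F_2^d$ with the field of order $2^d$. Let $\mathcal G$ be the family of maps $g:\mathbb F_2^d\to[n]$, indexed by pairs $(\alpha,\beta)$ with $\alpha\ne0$, in which $g(u)$ is given by the first $\log_2n$ bits of $\alpha u+\beta$.

A sample is $(i,u,a,j,v,g,b)$, where $i,j,v\in[n]$, $u,a,b\in\mathbb F_2^d$, and $g\in\mathcal G$. It is uniform under the null. An alternative is indexed by $g_1,\dots,g_n\in\mathcal G$ and $n^2$ subspaces $V_{i,v}$ of dimension $d/2$. Under it, $(i,u,j,v)$ is uniform and $g=g_j$. Given these, $a$ and $b$ are independent and uniform in $V_{i,g_i(u)}$ and $V_{j,v}^\perp$, respectively.

There are two kinds of channel.

- Type A is indexed by sets $S_1,\dots,S_n\subset\mathbb F_2^d$ of density at most $1/n$. It outputs $(i,u)$, and also $a$ if $u\in S_i$.
- Type B is indexed by vectors $(u_t,a_t)_{t\in[n]}$. It outputs $j$, the indicator of $g(u_j)=v$, and $\langle a_j,b\rangle$.

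*The protocol.* Take $Cn$ players of each type, for a large constant $C$. They announce their labels ($i$ for type A, $j$ for type B), and players of opposite types with equal labels are paired in order. The expected number of unpaired players is at most $n\sqrt{2C}$, so with high constant probability there are at least $Cn/2$ pairs.

In each pair, A announces $u$, and B says whether $g(u)=v$. This happens with probability $1/n$, independently across pairs. If it does, A announces $a$ and B announces $\langle a,b\rangle$. The referee rejects if at least three such bits are announced and all announced bits are zero. For large $C$, both errors are at most $1/3$.

When the other samples are fixed, a player's partner is determined by that player's label. The transcript is then a function of the output of one channel of that player's type, as required.

*The public-coin bound.* Draw all $g_i$ and $V_{i,v}$ independently and uniformly, and fix the channels of $N\le n^3d/400$ players. Unless some nonzero query vector $a_j$ lies in some $V_{j,v}$, all type B outputs have their null law. This exception has probability at most $Nn^22^{-d/2}$.

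For distinct $u$, the events $g_i(u)=v$ have probability $1/n$ and nonpositive pairwise covariances. By Chebyshev's inequality and a union bound, all the sets $S_i\cap g_i^{-1}(v)$ have density at most $2/n^2$, except with probability $Nn^42^{-d}$. Each type A player then reveals a vector drawn from a given $V_{i,v}$ with probability at most $2/n^3$. The expected number of revealed vectors per subspace is thus at most $d/200$.

The last two steps in the proof of Theorem 6 now apply to these $n^2$ subspaces. The total variation distance from the null is at most
$$
Nn^22^{-d/2}+Nn^42^{-d}+n^2\big(2^{-d}+2^{-d/4}\big)<\frac13. \qquad\blacksquare
$$
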